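\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{que}[thm]{Question}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\CP}{\C P^2}
\newcommand{\CPb}{\overline{\C P^2}}

\title{A plug with infinite order from logarithmic transformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Tange proved that there is a simply connected plug with infinite order and $b_2=2$.
We give a short proof which uses neither handle diagrams nor knot surgery.
The plug is $D^2\times T^2$ with three 2-handles, and its twist changes the multiplicity of a logarithmic transformation of the K3 surface.
Omitting one handle gives a plug with infinite order and $b_2=1$.
\end{abstract}
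\maketitle

\section{Introduction}

\subsection{Exotic structures and twists}
Two smooth 4-manifolds form an \emph{exotic pair} when they are homeomorphic and not diffeomorphic.
In the closed simply connected case, one passes between the two by regluing a contractible submanifold, a \emph{cork}, by an involution of its boundary \cite{CFHS,M}.
Akbulut and Yasui \cite{AY} introduced \emph{plugs}, for which the involution does not extend over the submanifold even as a homeomorphism.
Tange \cite{T1} allowed the boundary map to have infinite order, and showed that a single plug can then produce infinitely many smooth structures.
The purpose of this paper is to give a simpler proof of his theorem.

\begin{thm}[Tange \cite{T1}]\label{main}
Some simply connected compact Stein 4-manifold $P$ with $b_2(P)=2$ has a boundary diffeomorphism $\varphi$ which makes $(P,\varphi)$ a plug with infinite order.
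\end{thm}

Our example embeds in $E(2)\#\CPb$, where $E(2)$ is the K3 surface.
The twists by $\varphi^k$, for all $k\in\Z$, are homeomorphic to one another and pairwise non-diffeomorphic.
The same proof also gives a smaller example.

\begin{thm}\label{small}
There is a simply connected plug with infinite order and $b_2=1$.
No simply connected plug has $b_2=0$.
\end{thm}

The proof in \cite{T1} has three diagrammatic parts.
A Legendrian diagram gives the Stein structure, handle moves identify the twists with Fintushel--Stern knot surgeries \cite{FS3}, and a calculation of twisted doubles shows that the boundary map does not extend.
Gompf \cite{G3} later realized these knot surgeries by a Dehn twist along a torus, in his construction of infinite order corks.
An intermediate manifold in his proof is, like Tange's plug, the product of a genus two handlebody and a circle with three 2-handles attached.
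Gompf's argument greatly shortens the second part, but it is not concerned with the other two.
Recently Teng \cite{Te} showed by handle calculus that one of Gompf's corks is Stein.

From Gompf \cite{G3} we take the idea of twisting along a torus and attaching 2-handles away from that torus.
The disks we use, a section and vanishing disks, are those familiar from his nuclei \cite{G1}.
Legendrian handles on $D^2\times T^2$ are also a standard tool; see \cite{G2}, and see \cite{Y} for their use together with logarithmic transformations.

Our change is to twist \emph{in the direction of the boundary of the section}, inside the 3-torus around a fiber.
All the curves are then coordinate circles, and the Stein structure can be read off from one 1-form.
The twists are visibly the elliptic surfaces $E(2)_p$.
Since $E(2)_1$ is spin and $E(2)_2$ is not, the boundary map does not extend.
After one blow-up, the same surfaces form the exotic family.
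So one identification replaces both the second and the third part of the original proof.

Our plug is different from Tange's, and we do not treat the further results of \cite{T1} on generalized corks and enlargements.
We rely only on textbook results: the standard description of $E(2)$ and its logarithmic transforms, their Seiberg--Witten basic classes, and the theorems of Eliashberg and Freedman.
Each is stated where it is used.

\subsection{Plugs with infinite order}
Manifolds are smooth and oriented, and corners are smoothed without comment.

\begin{defi}[Twist]
Let $P$ be a compact codimension $0$ submanifold in the interior of a 4-manifold $X$, and let $\varphi$ be a self-diffeomorphism of $\partial P$.
The \emph{twist} $[X-P]\cup_\varphi P$ is formed by deleting the interior of $P$ and gluing $P$ back by $\varphi$.
\end{defi}

\begin{defi}[Plug with infinite order \cite{T1,T2}]\label{plug}
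The pair $(P,\varphi)$ is a \emph{plug with infinite order} if the following hold.
\begin{enumerate}
\item $P$ is a compact Stein 4-manifold.
\item No self-homeomorphism of $P$ restricts to $\varphi$.
\item For some 4-manifold $X\supset P$, the twists $[X-P]\cup_{\varphi^k}P$, $k\in\Z$, are all homeomorphic and are pairwise non-diffeomorphic.
\end{enumerate}
\end{defi}

Condition (3) implies that $\varphi$ has infinite order, even up to isotopy.
It is slightly stronger than the condition in \cite{T1}, which asks only that the twists with $k\ge0$ be pairwise non-diffeomorphic.

\section{The plug $(P,\varphi)$}

\subsection{The manifold $P$}
Let $T^3=\R^3/\Z^3$, with coordinates $(x,y,z)$ and the orientation $dx\wedge dy\wedge dz$.
We measure the framing of a coordinate circle against its \emph{constant framing}, the one given by a constant normal vector field.
Consider the three disjoint circles
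\[
c_0=\{x=0,\ y=0\},\quad
c_1=\{x=\tfrac14,\ z=\tfrac13\},\quad
c_2=\{x=\tfrac14,\ z=\tfrac23\}.
\]
Put $N=D^2\times T^2$, and identify $\partial N$ with $T^3$ so that $x$ is the angle in $D^2$ and $(y,z)\in T^2$.

\begin{defi}\label{defP}
Let $P=N\cup h_0\cup h_1\cup h_2$, where $h_0,h_1,h_2$ are 2-handles attached along $c_0,c_1,c_2$ with framings $-2,-1,-1$.
\end{defi}

The circles $c_0$ and $c_1$ generate $\pi_1(N)=\Z^2$, so $P$ is simply connected.
It has the homotopy type of a 2-complex with Euler characteristic $3$.
Hence $b_2(P)=2$.

\subsection{The diffeomorphism $\varphi$}
Choose a smooth function $\rho:[0,1]\to[0,1]$ which equals $0$ on $[0,\frac12]$ and $1$ on $[\frac34,1]$.
Define a diffeomorphism of $T^3$ by
\[
\tau(x,y,z)=(x,\ y,\ z+\rho(x)).
\]
It is the identity outside $\{\frac12\le x\le\frac34\}$.
We take the attaching regions of the $h_i$ thin enough to miss this set.
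Then $\tau$, extended by the identity over the handles, is a diffeomorphism of $\partial P$, which we also call $\tau$.
We put
\[
\varphi=\tau^3 .
\]
The only purpose of the cube is to keep negative powers from repeating the manifolds given by positive powers.

\subsection{A Stein structure on $P$}
We use Eliashberg's theorem \cite{E} (see also \cite{G2} and \cite[Chapter 8]{CE}).
It says that attaching 2-handles to a compact Stein 4-manifold along a Legendrian link, each with framing one less than the contact framing, gives a compact Stein 4-manifold.

\begin{prop}\label{stein}
The manifold $P$ is Stein.
\end{prop}

\begin{proof}
Write $s+it$ for the coordinate of $D^2$.
The map
\[
(s+it,\ y,\ z)\longmapsto(y+is,\ z-it)
\]
is an orientation-preserving embedding of $N$ in $(\C/\Z)^2\cong(\C^*)^2$.
Its image is the sublevel set $\{\psi\le1\}$ of the exhausting strictly plurisubharmonic function $\psi=s^2+t^2$, so $N$ is Stein.
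Since $d\psi\circ J=2s\,dy-2t\,dz$, the contact structure on $\partial N$ is
\[
\xi=\ker\bigl(\cos(2\pi x)\,dy-\sin(2\pi x)\,dz\bigr).
\]
It contains $\partial_z$ at $x=0$ and $\partial_y$ at $x=\frac14$.
Thus $c_0,c_1,c_2$ are Legendrian.
It also contains $\partial_x$ everywhere, so their contact framings are the constant framings.
Stabilize $c_0$ once, which lowers its contact framing to $-1$.
Now each $h_i$ has framing one less than the contact framing, and Eliashberg's theorem applies.
\end{proof}

\subsection{Exotic manifolds from the twists}
We recall the standard description of the elliptic fibration $E(2)\to S^2$ \cite[\S\S3.1, 8.2]{GS}.
It has a section $S$ with $S\cdot S=-2$, and 24 nodal fibers.
Along a suitable system of disjoint arcs, the vanishing cycles are alternately the two circle factors of a regular fiber $F=T^2$.
Each vanishing disk gives a 2-handle with framing $-1$ relative to the fiber.

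Write $\nu(F)=F\times D^2$ with $S\cap\nu(F)=\{(0,0)\}\times D^2$, and let $W$ be the closure of $E(2)-\nu(F)$.
Identify $\partial\nu(F)$ with $T^3$ so that $(x,y)\in F$ and $z$ is the angle in the base.
Thus $T^3$ is the oriented boundary of both $\nu(F)$ and $N$, but the circle bounding the disk factor is the $z$-circle in $\nu(F)$ and the $x$-circle in $N$.

The disk $D_0=S\cap W$ has boundary $c_0$.
Let $D_1,D_2\subset W$ be the vanishing disks of two vanishing cycles in the $y$-direction, over disjoint arcs starting at $z=\frac13$ and $z=\frac23$.
We construct them with a parallel transport that preserves $S$, so they miss $D_0$.
Their boundaries are then simple closed curves in the punctured fibers, homologous to the $y$-circle.
After an isotopy in these punctured fibers they are $c_1$ and $c_2$.
Neighborhoods of $D_0,D_1,D_2$ in $W$ are therefore 2-handles attached to $T^3$ along $c_0,c_1,c_2$ with framings $-2,-1,-1$.
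These are exactly the handles $h_0,h_1,h_2$.

Let $Q$ be the closure of $W-(h_0\cup h_1\cup h_2)$.
Then $W\cup_{\mathrm{id}}N=Q\cup P$, which identifies $\partial Q$ with $\partial P$.
For $p\in\Z$ put
\[
X_p=Q\cup_{\tau^p}P .
\]

A manifold $W\cup_g N$, for an orientation-preserving diffeomorphism $g$ of $T^3$, is a \emph{logarithmic transform} of $E(2)$.
Its \emph{multiplicity} is the absolute value of the winding number of $g(\partial D^2\times\{\mathrm{pt}\})$ in the base direction $z$.
We need the following classical facts.

\begin{thm}\label{classical}
Let $p\ge1$.
\begin{enumerate}
\item[(a)] \textup{(\cite{G1}, \cite[\S\S3.3, 8.3]{GS})}
All logarithmic transforms of $E(2)$ of multiplicity $p$ are diffeomorphic to one manifold $E(2)_p$.
It is simply connected with $b_2^+=3$ and $b_2^-=19$, and $E(2)_1=E(2)$.
\item[(b)] \textup{(\cite{FS2}, \cite[\S3.3]{GS})}
The Seiberg--Witten basic classes of $E(2)_p$ are
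\[
(p-1)f,\ (p-3)f,\ \dots,\ (1-p)f,
\]
where $f\in H^2(E(2)_p;\Z)$ is a primitive class of square zero.
\item[(c)] \textup{(The blow-up formula \cite{FS1}, \cite[\S2.4]{GS})}
The basic classes of $E(2)_p\#\CPb$ are the classes $K\pm e$, where $K$ is a basic class of $E(2)_p$ and $e$ is dual to the exceptional sphere.
\end{enumerate}
\end{thm}

\begin{prop}\label{log}
For $p\ne0$, the manifold $X_p$ is diffeomorphic to $E(2)_{|p|}$.
\end{prop}

\begin{proof}
The map $\tau^p$ is the identity on the handles $h_i$.
So in $X_p$ these handles return to their places in $W$, and $X_p=W\cup_{\tau^p}N$.
The circle $\partial D^2\times\{\mathrm{pt}\}$ of $N$ is $x\mapsto(x,0,0)$.
Its image $x\mapsto(x,0,p\rho(x))$ winds $p$ times in the $z$-direction.
Now apply Theorem~\ref{classical}(a).
\end{proof}

Blow up $X_1$ at an interior point of $Q$.
This gives $P\subset X=X_1\#\CPb\cong E(2)\#\CPb$.

\begin{prop}\label{exotic}
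The twists $[X-P]\cup_{\varphi^k}P$, $k\in\Z$, are homeomorphic to $\#^3\CP\#^{20}\CPb$ and are pairwise non-diffeomorphic.
\end{prop}

\begin{proof}
Twisting by $\varphi^k$ replaces the gluing map $\tau$ by $\tau\circ\varphi^k=\tau^{3k+1}$.
By Proposition~\ref{log},
\[
[X-P]\cup_{\varphi^k}P\cong E(2)_{|3k+1|}\#\CPb .
\]
This manifold is simply connected.
Its intersection form is odd with $b_2^+=3$ and $b_2^-=20$, hence is $3\langle1\rangle\oplus20\langle-1\rangle$.
By Freedman \cite{F}, closed simply connected smooth 4-manifolds with isomorphic intersection forms are homeomorphic.
This proves the first claim.

By Theorem~\ref{classical}(b) and (c), the $k$-th twist has exactly $2|3k+1|$ basic classes.
These numbers are distinct for distinct $k$, because $3k+1=-(3l+1)$ has no integer solution.
The number of basic classes is invariant under orientation-preserving diffeomorphisms.
As the signature is nonzero, there are no orientation-reversing ones.
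\end{proof}

\subsection{Non-extendability of $\varphi$}
Before the blow-up, the same twists change the homeomorphism type.

\begin{prop}\label{extend}
If $k$ is odd, then $\varphi^k$ does not extend to a self-homeomorphism of $P$.
\end{prop}

\begin{proof}
Basic classes are characteristic, so $(p-1)f$ is a characteristic class for the intersection form of $E(2)_p$.
Since $f$ is primitive and the form is unimodular, the form is even exactly when $p$ is odd.
Thus $X_1$ has an even form, and $X_{3k+1}$ has an odd form when $k$ is odd.
An extension of $\varphi^k$ over $P$, together with the identity of $Q$, would be a homeomorphism $X_{3k+1}\to X_1$.
This is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The manifold $P$ of Definition~\ref{defP} is compact and simply connected with $b_2=2$.
Conditions (1), (2) and (3) of Definition~\ref{plug} are Propositions~\ref{stein}, \ref{extend} and \ref{exotic}, respectively.
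\end{proof}

\section{A smaller plug}
The handle $h_2$ was needed only to make $b_2$ equal to $2$.

\begin{proof}[Proof of Theorem~\ref{small}]
Let $P'=N\cup h_0\cup h_1$.
It is simply connected with Euler characteristic $2$, so $b_2(P')=1$.
The definition of $\varphi$ and the proofs of Propositions~\ref{stein}, \ref{log}, \ref{exotic} and \ref{extend} hold unchanged when $c_2$, $D_2$ and $h_2$ are left out.
Hence $(P',\varphi)$ is a plug with infinite order.

A compact Stein 4-manifold has the homotopy type of a 2-complex.
If it is simply connected with $b_2=0$, it is therefore contractible.
Every boundary diffeomorphism of a compact contractible 4-manifold extends to a self-homeomorphism, by Freedman \cite{F} (see \cite[\S1]{G4}).
So such a manifold is not a plug.
\end{proof}

Tange's plug produces its exotic family inside $E(2)$ itself, whereas we used one blow-up.
This suggests the following.

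\begin{que}
Does $P'$ embed in a closed simply connected 4-manifold so that the twists by the powers of $\varphi$ are irreducible and pairwise exotic?
\end{que}

\begin{thebibliography}{CFHS}

\bibitem[AY]{AY} S. Akbulut and K. Yasui, \emph{Corks, plugs and exotic structures}, J. G\"okova Geom. Topol. \textbf{2} (2008), 40--82.

\bibitem[CE]{CE} K. Cieliebak and Y. Eliashberg, \emph{From Stein to Weinstein and back}, Amer. Math. Soc. Colloq. Publ. 59, 2012.

\bibitem[CFHS]{CFHS} C. Curtis, M. Freedman, W.-C. Hsiang and R. Stong, \emph{A decomposition theorem for h-cobordant smooth simply-connected compact 4-manifolds}, Invent. Math. \textbf{123} (1996), 343--348.

\bibitem[E]{E} Y. Eliashberg, \emph{Topological characterization of Stein manifolds of dimension $>2$}, Internat. J. Math. \textbf{1} (1990), 29--46.

\bibitem[FS1]{FS1} R. Fintushel and R. Stern, \emph{Immersed spheres in 4-manifolds and the immersed Thom conjecture}, Turkish J. Math. \textbf{19} (1995), 145--157.

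\bibitem[FS2]{FS2} R. Fintushel and R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. \textbf{46} (1997), 181--235.

\bibitem[FS3]{FS3} R. Fintushel and R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. \textbf{134} (1998), 363--400.

\bibitem[F]{F} M. Freedman, \emph{The topology of four-dimensional manifolds}, J. Differential Geom. \textbf{17} (1982), 357--453.

\bibitem[G1]{G1} R. Gompf, \emph{Nuclei of elliptic surfaces}, Topology \textbf{30} (1991), 479--511.

\bibitem[G2]{G2} R. Gompf, \emph{Handlebody construction of Stein surfaces}, Ann. of Math. \textbf{148} (1998), 619--693.

\bibitem[G3]{G3} R. Gompf, \emph{Infinite order corks}, Geom. Topol. \textbf{21} (2017), 2475--2484.

\bibitem[G4]{G4} R. Gompf, \emph{Infinite order corks via handle diagrams}, arXiv:1607.04354.

\bibitem[GS]{GS} R. Gompf and A. Stipsicz, \emph{4-manifolds and Kirby calculus}, Grad. Stud. Math. 20, Amer. Math. Soc., 1999.

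\bibitem[M]{M} R. Matveyev, \emph{A decomposition of smooth simply-connected h-cobordant 4-manifolds}, J. Differential Geom. \textbf{44} (1996), 571--582.

\bibitem[T1]{T1} M. Tange, \emph{A plug with infinite order and some exotic 4-manifolds}, arXiv:1201.6000.

\bibitem[T2]{T2} M. Tange, \emph{Variations of 4-dimensional twists obtained by an infinite order plug}, arXiv:1508.03092.

\bibitem[Te]{Te} Y. Teng, \emph{Infinite order corks that admit Stein structures}, arXiv:2608.17462.

\bibitem[Y]{Y} K. Yasui, \emph{Partial twists and exotic Stein fillings}, arXiv:1406.0050.

\end{thebibliography}

\end{document}
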